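# The critical unitary almost Mathieu operator: no eigenvalues at any phase, and an arithmetic bound on the dimension of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical unitary almost Mathieu operator has purely singular continuous spectrum for every irrational frequency, every phase and every critical coupling. We also prove that the Hausdorff dimension of its spectrum is at most the reciprocal of the irrationality exponent of the frequency, and that the $\frac12$-dimensional Hausdorff measure of the spectrum vanishes unless the frequency is badly approximable. The last two results hold for the self-adjoint critical almost Mathieu operator too, and improve the known bounds there.

## 1. Introduction

Let $\alpha$ be irrational, $\theta\in\mathbb T=\mathbb R/\mathbb Z$, $0<\lambda\le1$ and $\lambda'=\sqrt{1-\lambda^2}$. On $\ell^2(\mathbb Z)$, let $T\delta_m=\delta_{m+1}$ and let $\vartheta$ be multiplication by $\vartheta_m=2\pi(\theta+m\alpha)$. The critical unitary almost Mathieu operator on $\ell^2(\mathbb Z)\otimes\mathbb C^2$ is

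$$
W_{\lambda,\alpha,\theta}=\begin{pmatrix}\lambda T&-\lambda'\\ \lambda'&\lambda T^*\end{pmatrix}
\begin{pmatrix}\lambda\cos\vartheta+i\lambda'&-\lambda\sin\vartheta\\ \lambda\sin\vartheta&\lambda\cos\vartheta-i\lambda'\end{pmatrix}.
$$

Its spectrum $\Sigma_{\lambda,\alpha}$ does not depend on $\theta$. The case $\lambda=1$ is the quantum walk of Fillman, Ong and Zhang [FOZ]. The coupling was introduced by Cedzich, Fillman and Ong [CFO].

Let $p_n/q_n$ be the continued fraction convergents of $\alpha$, and put

$$
\mu(\alpha)=1+\limsup_n\frac{\log q_{n+1}}{\log q_n}\in[2,\infty],\qquad \beta(\alpha)=\limsup_n\frac{\log q_{n+1}}{q_n}.
$$

The number $\mu(\alpha)$ is the irrationality exponent of $\alpha$.

### Previous results

For $\lambda=1$, the main theorem of [FOZ] says that the spectrum is a Cantor set of zero Lebesgue measure, and that it is purely singular continuous for almost every $\theta$. For $0<\lambda<1$, [CFO, Theorem 2.2] gives zero measure, and singular continuity for all but countably many $\theta$. The remarks after that theorem report numerical evidence for all phases and leave the question open. The open gaps were recently classified in [BFL].

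More is known for the critical almost Mathieu operator $T+T^*+2\cos\vartheta$.

* Jitomirskaya [J] proved that it has no eigenvalues at any phase.
* Becker, Jitomirskaya and Krasovsky proved that its spectrum has Hausdorff dimension at most $\frac12$ [BJK1]. They then proved that it has finite $\mathcal H^{1/2}$ measure, as do all zero-measure spectra of the extended Harper model [BJK2].
* Avila, Last, Shamis and Zhou [ALSZ], extending [LS], proved that the dimension is zero when $\beta(\alpha)>0$. They also studied logarithmic gauges.
* Qu and Wang [QW] proved that the dimension is positive for almost every $\alpha$. Their introduction also describes the special frequencies of small positive dimension found by Helffer, Liu, Qu and Zhou.

### New results

**Theorem 1.** For every $0<\lambda\le1$, every irrational $\alpha$ and **every** $\theta$, the operator $W_{\lambda,\alpha,\theta}$ has purely singular continuous spectrum.

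Let $\mathcal H^{h_\nu}$ denote Hausdorff measure for the gauge $h_\nu(r)=(\log\frac1r)^{-\nu}$.

**Theorem 2.** Let $\alpha$ be irrational. Let $\Sigma$ be either $\Sigma_{\lambda,\alpha}$ with $0<\lambda\le1$, or the spectrum of the critical almost Mathieu operator.

* **(a)** $\dim_H\Sigma\le1/\mu(\alpha)$.
* **(b)** If $\alpha$ has unbounded partial quotients, then $\mathcal H^{1/2}(\Sigma)=0$. In particular this holds for almost every $\alpha$.
* **(c)** If $\beta(\alpha)>0$, then $\mathcal H^{h_\nu}(\Sigma)=0$ for all $\nu>1$. This range is sharp: $\mathcal H^{h_1}(\Sigma)=\infty$ for every irrational $\alpha$.

Theorem 1 removes all exceptional phases from [FOZ] and [CFO]. Theorem 2 strengthens their zero-measure statements and goes beyond the self-adjoint results above. Part (a) gives dimension below $\frac12$ whenever $\mu(\alpha)>2$, and dimension zero for every Liouville number, including those with $\beta(\alpha)=0$. Part (b) improves finite measure to zero measure. We do not decide whether $\dim_H\Sigma<\frac12$ when $\mu(\alpha)=2$.

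### Methods and credit

Section 2 exposes a hidden singularity by a gauge change followed by a Fourier transform, as is done for Jacobi matrices in [BJK1, BJK2]. In Section 3, the use of a singularity to force a current to vanish, and the half-period shift, follow ideas in [J]; see also [H]. The winding obstruction used there goes back to Furstenberg [F].

Cutting a singular Jacobi matrix into blocks and controlling their eigenvalues by commutators is the method of [BJK1, BJK2]. We prove the version we need. The main new step for Theorem 2 is Proposition 8, which uses two consecutive scales: away from a short set determined at scale $q_n$, the bands at scale $q_{n+1}$ are exponentially narrow.

### Notation and standard facts

Write $e(x)=e^{2\pi ix}$, $\omega=e(\alpha)$ and $\|x\|_{\mathbb T}=\operatorname{dist}(x,\mathbb Z)$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We use three standard facts.

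1. The numbers $\epsilon_n=q_n\alpha-p_n$ alternate in sign, and $|\epsilon_n|<1/q_{n+1}$. Also, $\|k\alpha\|_{\mathbb T}>1/(2q_n)$ for $0<|k|<q_n$.
2. (Denjoy–Koksma.) If $F$ has bounded variation on $\mathbb T$, then $\big|\sum_{k=0}^{q_n-1}F(x+k\alpha)-q_n\int F\big|\le\operatorname{Var}F$.
3. Call two unitaries $(V,X)$ a *Weyl pair* if $VX=\omega XV$. The irrational rotation algebra is simple, so the spectrum of a Laurent polynomial in $V,X$ is the same for all Weyl pairs.

## 2. A singular normal form

On $L^2(\mathbb T)$ consider the Weyl pair

$$
(V\varphi)(y)=e(y)\varphi(y),\qquad (X\varphi)(y)=e(-\theta)\varphi(y-\alpha).
$$

**Lemma 3.** $W_{\lambda,\alpha,\theta}$ is unitarily equivalent to $\mathcal C\mathcal J$ on $L^2(\mathbb T;\mathbb C^2)$, where

$$
\mathcal J=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad \mathcal C=\begin{pmatrix}a&\rho\\ \bar\rho&-a\end{pmatrix},
$$

$$
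a(y)=-\lambda'^2-\lambda^2\cos2\pi y,\qquad \rho(y)=\lambda\sin2\pi y+i\lambda\lambda'(1-\cos2\pi y).
$$

*Proof.* Inserting $\sigma_1\sigma_1$ between the two factors gives $W=\mathcal L\mathcal M$, with the self-adjoint unitaries

$$
\mathcal L=\begin{pmatrix}-\lambda'&\lambda T\\ \lambda T^*&\lambda'\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}\lambda\sin\vartheta&\lambda\cos\vartheta-i\lambda'\\ \lambda\cos\vartheta+i\lambda'&-\lambda\sin\vartheta\end{pmatrix}.
$$

Since $|\lambda\cos\vartheta_m-i\lambda'|=|\cos\vartheta_m-i\lambda'\sin\vartheta_m|$, we can recursively choose unimodular numbers $d_m$ with

$$
\bar d_{m-1}d_m(\lambda\cos\vartheta_m-i\lambda')=\cos\vartheta_m-i\lambda'\sin\vartheta_m .
$$

Let $G$ act at site $m$ by $\operatorname{diag}(d_{m-1},d_m)$. Then

$$
G^*\mathcal LG=\mathcal L=\lambda(\operatorname{Re}T)\sigma_1-\lambda(\operatorname{Im}T)\sigma_2-\lambda'\sigma_3,
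$$

$$
G^*\mathcal MG=\cos\vartheta\,\sigma_1+\sin\vartheta\,(\lambda'\sigma_2+\lambda\sigma_3).
$$

Conjugation by a constant element of $SU(2)$ implements the rotation

$$
\sigma_1\mapsto\sigma_1,\qquad\sigma_2\mapsto\lambda'\sigma_2-\lambda\sigma_3,\qquad\sigma_3\mapsto\lambda\sigma_2+\lambda'\sigma_3.
$$

It takes the two operators to

$$
\lambda(\operatorname{Re}T)\sigma_1-\lambda\lambda'(1+\operatorname{Im}T)\sigma_2+(\lambda^2\operatorname{Im}T-\lambda'^2)\sigma_3
\quad\text{and}\quad \cos\vartheta\,\sigma_1+\sin\vartheta\,\sigma_2 .
$$

Finally, the unitary $\delta_m\mapsto(-i)^me(my)$ takes $T$ to $-iV$ and $e^{-i\vartheta}$ to $X$. This gives $\mathcal C$ and $\mathcal J$. ∎

Put $\kappa=(1-\lambda')/(1+\lambda')\in(0,1]$. We have $a^2+|\rho|^2=1$ and

$$
\rho(y)=\lambda(1+\lambda')\sin(\pi y)\,e(y/2)\,\big(1+\kappa e(-y)\big).\tag{1}
$$

Thus $\rho$ has finitely many zeros and $1/\rho\notin L^1(\mathbb T)$.

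## 3. Absence of eigenvalues

All identities in this section hold almost everywhere. Suppose that $\mathcal C\mathcal J\varphi=z\varphi$, where $|z|=1$ and $0\ne\varphi\in L^2$. Put $\chi=\mathcal C\varphi$. Then $\mathcal J\varphi=z\chi$, that is,

$$
\varphi_1(y+\alpha)=e(-\theta)z\chi_2(y),\qquad \chi_1(y+\alpha)=e(-\theta)\bar z\varphi_2(y).\tag{2}
$$

From $\chi=\mathcal C\varphi$ and $\varphi=\mathcal C\chi$ we get $\rho\varphi_2=\chi_1-a\varphi_1$ and $\rho\chi_2=\varphi_1-a\chi_1$. So $u=(\varphi_1,\chi_1)^\top$ is not the zero function, and

$$
u(y+\alpha)=e(-\theta)M(y)u(y),\qquad M=\frac1\rho\begin{pmatrix}z&-za\\-\bar za&\bar z\end{pmatrix}.\tag{3}
$$

Here $\det M=\bar\rho/\rho\neq0$. By ergodicity, $u\ne0$ almost everywhere.

**The current vanishes.** Let $j=|\chi_1|^2-|\varphi_1|^2$. Since $\mathcal C(y)$ is unitary, we also have $j=|\varphi_2|^2-|\chi_2|^2$. Hence (2) gives $j(y+\alpha)=j(y)$, and $j$ is constant. Expanding $|\chi_1|^2=|a\varphi_1+\rho\varphi_2|^2$ gives

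$$
|j|\le2|\rho|\big(|\varphi_1|^2+|\varphi_2|^2\big).
$$

Since $1/\rho\notin L^1$, the constant $j$ is zero.

Therefore $\eta=\varphi_1/\bar\chi_1$ is unimodular, and $u=\eta\,\sigma_1\bar u$. Conjugating (3) and using $\sigma_1\bar M\sigma_1=(\rho/\bar\rho)M$, we obtain

$$
\eta(y+\alpha)=e(-2\theta)\,\frac{\overline{\rho(y)}}{\rho(y)}\,\eta(y).\tag{4}
$$

**Case $\lambda<1$.** Now $\kappa<1$. By (1), $\bar\rho/\rho=e(-y+\phi(y))$, where $\phi(y)=\frac1\pi\arg(1+\kappa e(y))$ is smooth and periodic. Iterating (4) gives

$$
\eta(y+k\alpha)\overline{\eta(y)}=e(\Psi_k(y)),\qquad \Psi_k'(y)=-k+\sum_{l=0}^{k-1}\phi'(y+l\alpha).
$$

The function $e(\Psi_k)$ is smooth and periodic, so $\int e(\Psi_k)\Psi_k'=0$. Hence

$$
\Big|\int\eta(y+k\alpha)\overline{\eta(y)}\,dy\Big|\le\Big\|\frac1k\sum_{l=0}^{k-1}\phi'(\cdot+l\alpha)\Big\|_\infty .
$$

The right side tends to $0$ by unique ergodicity. Along $k=q_n$ the left side tends to $1$, because translation is continuous in $L^2$. This is a contradiction.

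**Case $\lambda=1$.** First note that a measurable function with $g(y+\alpha)=-g(y)$ vanishes. Indeed, it is invariant under rotation by $2\alpha$, hence constant, hence zero.

Now $\rho=\sin2\pi y$ and $a=-\cos2\pi y$. So $\det M=1$ and $M(y+\frac12)=-\sigma_3M(y)\sigma_3$. The function $\tilde u(y)=\sigma_3u(y+\frac12)$ therefore satisfies

$$
\tilde u(y+\alpha)=-e(-\theta)M(y)\tilde u(y).\tag{5}
$$

By (3), (4) and (5), the function $\det(u,\tilde u)/\eta$ changes sign under rotation by $\alpha$, so it vanishes. Thus $\tilde u=gu$ for a measurable scalar function $g$. Comparing (3) and (5) gives $g(y+\alpha)=-g(y)$. So $\tilde u=0$, a contradiction.

Thus $W_{\lambda,\alpha,\theta}$ has no eigenvalues. Its spectrum has zero Lebesgue measure, by [FOZ, CFO] or by Theorem 2(a) below. This proves Theorem 1. ∎

## 4. Reduction to a Jacobi family

For $|\zeta|\le1$ and any Weyl pair, define

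$$
c_\zeta(w)=w^{-1}(1-w)(1-\zeta w),\qquad H=c_\zeta(V)X+X^*c_\zeta(V)^*,\qquad S_\zeta=\operatorname{spec}H .
$$

Put $\xi=\zeta\omega$. Collecting powers of $V$ gives a second expression:

$$
H=g(X)V+V^*g(X)^*-(1+\zeta)X-(1+\bar\zeta)X^*,\qquad g(w)=\xi w+w^{-1}.\tag{6}
$$

**Lemma 4.** $S_0$ is the spectrum of the critical almost Mathieu operator, and

$$
\{\operatorname{Re}z:z\in\Sigma_{\lambda,\alpha}\}=\tfrac{\lambda(1+\lambda')}4\,\big(S_{-\kappa\bar\omega}\cup S_{-\kappa\omega}\big).
$$

*Proof.* For $\zeta=0$, (6) is the sum of the two members of the Weyl pair $(X^{-1}V,-X)$ and their adjoints. This proves the first claim.

For the second, put $f_1=\frac\lambda{2i}(e(y)-1)$ and $f_2=\frac{1+\lambda'}2(1+\kappa e(y))$. Then

$$
|f_1|^2+|f_2|^2=1,\qquad a=2|f_1|^2-1,\qquad\rho=2f_1\bar f_2.
$$

So $(f_1,f_2)^\top$ and $(\bar f_2,-\bar f_1)^\top$ are orthonormal eigenvectors of $\mathcal C(y)$, with eigenvalues $1$ and $-1$. In this frame $\operatorname{Re}(\mathcal C\mathcal J)=\frac12(\mathcal C\mathcal J+\mathcal J\mathcal C)$ is block diagonal. Its blocks are $D_1+D_1^*$ and $D_2+D_2^*$, where

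$$
D_1=\bar f_1Xf_2=\tfrac{\lambda(1+\lambda')}4\,c_{-\kappa\bar\omega}(V)\,iX,\qquad
D_2=f_2X\bar f_1=\tfrac{\lambda(1+\lambda')}4\,c_{-\kappa\omega}(\bar\omega V)\,iX .
$$

Both $(V,iX)$ and $(\bar\omega V,iX)$ are Weyl pairs. The spectral mapping theorem finishes the proof. ∎

From now on fix $\zeta$ and write $c=c_\zeta$. Constants $C,\gamma>0$ depend only on $|\zeta|$ and may change from line to line. We use the Weyl pair

$$
X\delta_m=\delta_{m+1},\qquad V\delta_m=e(x+m\alpha)\delta_m
$$

on $\ell^2(\mathbb Z)$. Then $H=H_x$ is a Jacobi matrix with zero diagonal, and

$$
|\langle\delta_m,H_x\delta_{m-1}\rangle|=|c(e(x+m\alpha))|\le13\,\|x+m\alpha\|_{\mathbb T}.\tag{7}
$$

For $\ell\ge2$, let $\Pi$ be the projection onto $\operatorname{span}(\delta_0,\delta_{\ell-1})$. For real $s$, let $B_\ell(x,s)$ be the compression of $H_x$ to $\{0,\dots,\ell-1\}$, plus $s\Pi$.

## 5. Eigenvalue velocities are controlled by boundary values

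**Lemma 5.** Let $n\ge3$, $N=q_n$, $\ell\in\{q_{n-1},q_n\}$, $|x|\le3/N$ and $|s|\le150/N$. Let $\{\psi_j\}$ be any orthonormal family of eigenvectors of $B_\ell(x,s)$, not necessarily complete. Put $\Theta=(\sum_j\|\Pi\psi_j\|^2)^{1/2}$. Then

$$
\sum_j|\langle\psi_j,\partial_xB_\ell(x,s)\psi_j\rangle|\le C\Theta+Ce^{-\gamma N}.
$$

*Proof.* Extend the $\psi_j$ by zero to $\mathbb Z$, and define the seminorm $|O|_\psi=\sum_j|\langle\psi_j,O\psi_j\rangle|$. Note that $|O^*|_\psi=|O|_\psi$ and $\Theta^2\le2$.

**Step 1: commutators.** Let $E_j$ be the eigenvalue of $\psi_j$. The vector $r_j=(H-E_j)\psi_j$ is supported on $\{-1,0,\ell-1,\ell\}$. Since $\|x+\ell\alpha\|_{\mathbb T}\le4/N$, (7) gives $\|r_j\|\le CN^{-1}\|\Pi\psi_j\|$. For bounded $A$,

$$
\langle\psi_j,[A,H]\psi_j\rangle=\langle\psi_j,Ar_j\rangle-\langle A^*r_j,\psi_j\rangle .
$$

Expand $r_j$ in its four coordinates. The Cauchy–Schwarz and Bessel inequalities then give

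$$
\big|[A,H]\big|_\psi\le\frac{C\Theta}N\,\sup_m\big(\|A\delta_m\|+\|A^*\delta_m\|\big).\tag{8}
$$

**Step 2: currents.** Suppose that

$$
H=f(Z)U+U^*f(Z)^*+v(Z),\tag{9}
$$

with the following properties:

* $Z,U$ are unitaries with $ZU=\bar\omega UZ$;
* $f$ is a linear combination of $w^{-1},1,w$ with coefficients bounded by $2$;
* the spectral measure of $Z$ at each $\delta_m$ has a density bounded by $C$.

Put $J_k=Z^kf(Z)U-U^*f(Z)^*Z^k$. The commutation relation gives $[Z^k,H]=(1-\omega^k)J_k$.

The points $k\alpha$ with $0\le k<N$ are $1/(2N)$-separated, so $\sum_{0<|k|<N}|1-\omega^k|^{-2}\le CN^2$. Given $|a_k|\le1$, the normal operator $A=\sum_{0<|k|<N}a_k(1-\omega^k)^{-1}Z^k$ therefore satisfies $\|A\delta_m\|=\|A^*\delta_m\|\le CN$. By (8),

$$
\Big|\sum_{0<|k|<N}a_kJ_k\Big|_\psi\le C\Theta\qquad\text{whenever all }|a_k|\le1.\tag{10}
$$

Suppose in addition that $f(w_0)=0$ for some $|w_0|=1$. On the unit circle, multiply $\sum_{|k|<N}(w/w_0)^k$ by $f$ or by $\bar f$. In either product the coefficient of $w^k$ vanishes for $|k|\le N-2$. So $\sum_{|k|<N}w_0^{-k}J_k$ is a combination, with bounded coefficients, of the operators $Z^kU$ with $|k|\in\{N-1,N\}$ and their adjoints. With (10), this gives

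$$
|J_0|_\psi\le C\Theta+C\max_{|k|\in\{N-1,N\}}|Z^kU|_\psi .\tag{11}
$$

Formula (6) has the form (9), with $(Z,U,f)=(X,V,g)$. Denote its currents by $J_k^X$. Since $\partial_xH=2\pi iJ_0^X$, our task is to bound $|J_0^X|_\psi$.

**Step 3: the case $|\zeta|=1$.** Here $g$ has a zero on the unit circle, so (11) applies. For $|k|\ge N-1\ge\ell-1$,

$$
|\langle\psi_j,X^kV\psi_j\rangle|\le|\psi_j(0)\psi_j(\ell-1)|.
$$

Thus $|X^kV|_\psi\le\Theta^2\le\sqrt2\,\Theta$, and the lemma follows in this case.

**Step 4: a second representation when $|\zeta|<1$.** On the unit circle define

$$
b(w)=\frac{\overline{g(w)}}{g(w)}=\frac{w^2+\bar\xi}{1+\xi w^2},\qquad
p(w)=\frac{1-|\xi|^2}{|g(w)|^2}=\sum_k\hat p_kw^k.
$$

The function $b$ is a Blaschke product. The function $p$ is a Poisson kernel in $w^2$, so $\hat p_0=1$ and $|\hat p_k|\le|\zeta|^{|k|/2}$.

Let $Y=\omega V^*b(X)$. It is unitary, and $YX=\bar\omega XY$. We have

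$$
\begin{aligned}
c(V)X&=\xi XV+V^*X-(1+\zeta)X,\\
c(Y)X&=b(X)^*XV+\xi V^*b(X)X-(1+\zeta)X.
\end{aligned}
$$

Since $(\bar b-\xi)w=pg$ and $(\xi b-1)w=-p\bar g$, subtraction gives

$$
c(Y)X-c(V)X=p(X)g(X)V-V^*g(X)^*p(X)=\sum_k\hat p_kJ_k^X.\tag{12}
$$

The right side is skew-adjoint. Hence

$$
H=c(Y)X+X^*c(Y)^*.\tag{13}
$$

For $k\ge1$,

$$
Y^k=\omega^kV^{-k}b_k(X),\qquad b_k(w)=\prod_{l=0}^{k-1}b(\omega^lw).
$$

So $|\langle\delta_{m+d},Y^k\delta_m\rangle|$ is the modulus of the $d$-th Taylor coefficient of $b_k$, and is zero for $d<0$. In particular $|\langle\delta_m,Y^k\delta_m\rangle|=|\zeta|^k$. The spectral measure of $Y$ at $\delta_m$ therefore has density at most $(1+|\zeta|)/(1-|\zeta|)$.

Thus (13) has the form (9), with $(Z,U,f)=(Y,X,c)$. Denote its currents by $J_k^Y$. Since $c(1)=0$, (11) applies to $J_0^Y$.

**Step 5: the remainder.** Let $r=((1+|\zeta|)/2)^{1/2}<1$. Both zeros of $b$ lie in $|w|<r$. By Jensen's formula, the smooth function $\log|b|$ on $|w|=r$ has mean $2\log r$. By Denjoy–Koksma, $|b_N|\le Cr^{2N}$ on that circle. The same bound holds for $b_{N-1}$, because $|b|$ is bounded below there.

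By Cauchy's estimate, the Taylor coefficients of $b_{N-1}$ and $b_N$ of order at most $N$ are bounded by $Cr^N$. Hence, for $|k|\in\{N-1,N\}$, every entry of the compression of $Y^kX$ to $\{0,\dots,\ell-1\}$ is bounded by $Cr^N$. (For negative $k$, use $Y^k=(Y^{-k})^*$.) The trace norm of this compression is at most $CN^2r^N$, and it bounds $|Y^kX|_\psi$. By (11),

$$
|J_0^Y|_\psi\le C\Theta+CN^2r^N.\tag{14}
$$

Let $\mathsf n\delta_m=m\delta_m$. On finitely supported vectors, $c(V)X-X^*c(V)^*=[\mathsf n,H]$. This operator has zero expectation in each $\psi_j$, since its compression is $[\mathsf n,B_\ell(x,s)]$. Subtracting from (12) its adjoint gives

$$
2J_0^X=J_0^Y-[\mathsf n,H]-2\sum_{0<|k|<N}\hat p_kJ_k^X-2\sum_{|k|\ge N}\hat p_kJ_k^X .
$$

The first term is bounded by (14), the second contributes zero, and the third is bounded by (10). The last has seminorm at most $CN|\zeta|^{N/2}$, because $\|J_k^X\|\le4$. This proves the lemma. ∎

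## 6. A cover with two scales

For $t>0$ put

$$
R(t)=[-t,t]\times[-50t,50t],\qquad \Omega_\ell(t)=\bigcup_{(x,s)\in R(t)}\operatorname{spec}B_\ell(x,s).
$$

Let $E_1(x,s)\le\dots\le E_\ell(x,s)$ be the eigenvalues of $B_\ell(x,s)$, with orthonormal eigenvectors $\psi_j$. Then $\Omega_\ell(t)$ is the union of the $\ell$ compact intervals $E_j(R(t))$. We write $|F|$ for the Lebesgue measure of $F\subset\mathbb R$.

**Lemma 6.** Let $n\ge3$, $N=q_n$, $\ell\in\{q_{n-1},q_n\}$ and $t\le3/N$. Let $F\subset\mathbb R$ be closed, and suppose that $\sum_{j:E_j\notin F}\|\Pi\psi_j\|^2\le\Theta^2$ throughout $R(t)$. Then

$$
|\Omega_\ell(t)\setminus F|\le Ct\,(\Theta+e^{-\gamma N}).
$$

In particular, $|\Omega_\ell(t)|\le Ct$.

*Proof.* Each $E_j$ is Lipschitz, and nondecreasing in $s$. So its extreme values on $R(t)$ are attained on the connected set $\partial R(t)$, and $E_j(R(t))=E_j(\partial R(t))$. Consequently

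$$
|\Omega_\ell(t)\setminus F|\le\int_{\partial R(t)}\sum_{j:E_j\notin F}|dE_j| .
$$

Along each side the matrix family is analytic. Hence, outside finitely many points and for a suitable orthonormal eigenbasis, first-order perturbation theory applies.

On the horizontal sides, $\partial_xE_j=\langle\psi_j,\partial_xB_\ell\,\psi_j\rangle$, and we apply Lemma 5 to $\{\psi_j:E_j\notin F\}$. On the vertical sides, $\partial_sE_j=\|\Pi\psi_j\|^2$, and the sum is at most $\min(\Theta^2,2)\le\sqrt2\,\Theta$. The perimeter is $204t$, which gives the bound. For the last claim, take $F=\emptyset$ and $\Theta=\sqrt2$. ∎

**Lemma 7.** If $E\in\mathbb R\setminus\Omega_\ell(t)$ and $\|x\|_{\mathbb T}\le t$, then

$$
\|\Pi(B_\ell(x,0)-E)^{-1}\Pi\|\le\frac1{50t}.\tag{15}
$$

Moreover, for $n\ge3$,

$$
S_\zeta\subset\Omega_{q_{n-1}}(1/q_n)\cup\Omega_{q_n}(1/q_n).\tag{16}
$$

*Proof.* Let $G=(B_\ell(x,0)-E)^{-1}$. For all $|s|\le50t$,

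$$
0\ne\det(B_\ell(x,s)-E)=\det(B_\ell(x,0)-E)\,\det(1+s\Pi G\Pi).
$$

Since $\Pi G\Pi$ is Hermitian, (15) follows.

Now let $t=1/q_n$. The numbers $\epsilon_{n-1},\epsilon_n$ have opposite signs and modulus less than $t$. So for $x\in[-t,t]$, one of $x+\epsilon_{n-1}$, $x+\epsilon_n$ lies in $[-t,t]$, and so does one of $x-\epsilon_{n-1}$, $x-\epsilon_n$. Starting from $m_0=0$, we obtain integers $(m_i)_{i\in\mathbb Z}$ with

$$
\|m_i\alpha\|_{\mathbb T}\le t,\qquad m_{i+1}-m_i\in\{q_{n-1},q_n\}.
$$

Cut $H_0$ at the bonds $(m_i-1,m_i)$. This gives $H_0=\mathbf B+\Gamma$, where $\mathbf B=\bigoplus_iB_{m_{i+1}-m_i}(m_i\alpha,0)$. By (7), $\|\Gamma\|\le13t$. Also $\Gamma=P\Gamma P$, where $P$ projects onto all block endpoints.

Let $E$ be real and outside the compact set on the right of (16). Then $\mathbf G=(\mathbf B-E)^{-1}$ is bounded, and $\|\Gamma P\mathbf GP\|<1$ by (15). The operators $\Gamma\mathbf G$ and $\Gamma P\mathbf GP$ have the same spectral radius. So $H_0-E=(1+\Gamma\mathbf G)(\mathbf B-E)$ is invertible. ∎

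**Proposition 8.** Let $n\ge3$, $q=q_n$ and $Q=q_{n+1}$. For every integer $K\ge1$ there is a cover $S_\zeta\subset F\cup F'$ such that:

* $F$ is a union of at most $2q$ intervals, and $|F|\le CK/Q$;
* $F'$ is a union of at most $2Q$ intervals, and $|F'|\le Ce^{-\gamma K}/Q$.

*Proof.* If $Kq\ge Q$, let $F$ be the right side of (16) and let $F'=\emptyset$. Lemma 6 gives $|F|\le C/q\le CK/Q$.

Assume now that $Kq<Q$. Put

$$
t=\frac{K+2}Q\le\frac3q,\qquad F=\Omega_q(t),\qquad F'=\Omega_Q(1/Q)\setminus F .
$$

Since $F\supset\Omega_q(1/Q)$, inclusion (16) at index $n+1$ gives $S_\zeta\subset F\cup F'$. Lemma 6 with $\ell=N=q$ gives $|F|\le CK/Q$. The set $F'$ has at most $Q+q$ components. It remains to bound $|F'|$.

Let $(x,s)\in R(1/Q)$, and let $B_Q(x,s)\psi=E\psi$ with $E\notin F$. We claim that

$$
|\psi(0)|\le2^{-K}|\psi(Kq)|,\qquad|\psi(Q-1)|\le2^{-K}|\psi(Q-1-Kq)|.\tag{17}
$$

For $0\le k<K$, let $\Lambda_k=\{kq,\dots,(k+1)q-1\}$. None of these blocks contains $Q-1$. Let $u_k$ be the Euclidean norm of the pair of values of $\psi$ at the endpoints of $\Lambda_k$. Put $u_{-1}=u_0$ and $u_K=|\psi(Kq)|$.

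For $0\le k\le K$ we have $\|x+kq\alpha\|_{\mathbb T}\le t$. By (7), the bonds leaving these blocks have modulus at most $13t\le50t/3$. Also $|s|\le50/Q\le50t/3$. Restricting the eigenvalue equation to $\Lambda_k$ therefore gives

$$
\big(B_q(x+kq\alpha,0)-E\big)\,\psi|_{\Lambda_k}=r_k,\qquad\|r_k\|\le\tfrac{50t}3(u_{k-1}+u_{k+1}),
$$

where $r_k$ is supported on the endpoints of $\Lambda_k$. For $k=0$, the term $u_{-1}$ accounts for $s\psi(0)$. Since $E\notin\Omega_q(t)$, (15) yields

$$
u_k\le\tfrac13(u_{k-1}+u_{k+1}),\qquad0\le k<K.
$$

If $u_{k-1}\le u_k$, this implies $u_k\le u_{k+1}/2$. Induction from $u_{-1}=u_0$ gives $u_0\le2^{-K}u_K$, which proves the first half of (17).

The second half follows in the same way from the blocks $\{Q-(k+1)q,\dots,Q-kq-1\}$, $0\le k<K$. None of them contains $0$, and $\|x+(Q-kq)\alpha\|_{\mathbb T}\le(K+2)/Q=t$ for $0\le k\le K$.

An orthonormal eigenbasis satisfies $\sum_j|\psi_j(m)|^2=1$ at each site $m$. So (17) gives

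$$
\sum_{j:E_j\notin F}\|\Pi\psi_j\|^2\le2\cdot4^{-K}.
$$

Lemma 6 with $\ell=N=Q$ now gives $|F'|\le CQ^{-1}(2^{-K}+e^{-\gamma Q})$. Since $K<Q$, the proposition follows. ∎

## 7. Proof of Theorem 2

The map $z\mapsto\operatorname{Re}z$ is Lipschitz. The unit circle minus $\{\pm1\}$ is a countable union of arcs on which this map is bi-Lipschitz. For the gauges $r^d$ and $h_\nu$, Lipschitz maps send null sets to null sets, and sets of finite measure to sets of finite measure. By Lemma 4, it therefore suffices to prove each assertion for $S_\zeta$.

Let $I$ run over the components of $F$ and of $F'$ in Proposition 8. For $0<d<1$, Hölder's inequality gives

$$
\sum_I|I|^d\le Cq^{1-d}(K/Q)^d+CQ^{1-2d}e^{-\gamma dK}.\tag{18}
$$

If the right side tends to zero along a sequence of choices of $n$ and $K$, then $\mathcal H^d(S_\zeta)=0$.

**(a)** Let $1/\mu(\alpha)<d<1$, and choose $\tau$ with $(1-d)/d<\tau<\mu(\alpha)-1$. For infinitely many $n$ we have $Q\ge q^\tau$. Take $K=\lceil(\log Q)^2\rceil$. Along these $n$, the first term of (18) is at most $CK^dQ^{(1-d)/\tau-d}$, which tends to zero. The second term also tends to zero. Hence $\dim_HS_\zeta\le1/\mu(\alpha)$.

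**(b)** Along a subsequence, $Q/q\to\infty$. Take $d=\frac12$ and $K=\lceil(Q/q)^{1/2}\rceil$. The right side of (18) becomes $C(Kq/Q)^{1/2}+Ce^{-\gamma K/2}$, which tends to zero.

**(c)** Fix $\nu>1$, and choose $\varepsilon>0$ with $(1-\varepsilon)\nu>1$. For some $\beta_0>0$ and infinitely many $n$ we have $\log Q\ge\beta_0q$. Take $K=\lceil Q^{1-\varepsilon}\rceil$. The components of $F$ have length at most $CQ^{-\varepsilon}$, and those of $F'$ have length at most $Ce^{-\gamma Q^{1-\varepsilon}}$. Along these $n$,

$$
\sum_Ih_\nu(|I|)=O\big(q(\log Q)^{-\nu}\big)+O\big(Q^{1-(1-\varepsilon)\nu}\big)\longrightarrow0 .
$$

Hence $\mathcal H^{h_\nu}(S_\zeta)=0$.

For sharpness, let $\alpha$ be any irrational and let $P$ be a monic polynomial of degree $k$. Since $H_x$ is tridiagonal, for every $x$,

$$
\max_{S_\zeta}|P|\ge|\langle\delta_k,P(H_x)\delta_0\rangle|=\prod_{m=1}^k|c(e(x+m\alpha))| .
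$$

Jensen's formula gives $\int\log|c(e(x))|\,dx=0$, so the product is at least $1$ for some $x$. Thus the Chebyshev constant of $S_\zeta$, which equals its logarithmic capacity, is at least $1$. By the theorem of Erdős and Gillis [EG], a compact set of finite $\mathcal H^{h_1}$ measure has capacity zero. Therefore $\mathcal H^{h_1}(S_\zeta)=\infty$. ∎
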